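\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}_\Omega}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\renewcommand{\epsilon}{\varepsilon}

\title[Pfaffian definitions of optimal order]{Pfaffian definitions of optimal order for the Weierstrass elliptic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Jones and Schmidt described the graph of $\wp$ on a fundamental domain by pfaffian chains of order $7$, in $144503$ pieces. We give a description of order $3$ in $25$ pieces, and prove that order $2$ is impossible for every lattice. We also reduce their uniform bound for the number of zeros of $P(z,\wp(z))$, where $P$ has degree $T$, from $O(T^{11})$ to the optimal $O(T^2)$.
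\end{abstract}
\maketitle

\section{Introduction}

By work of Khovanskii, the topology of a set defined by pfaffian functions is controlled by a few integers attached to the definition (see \cite{GV}). We use the terminology of Jones and Schmidt \cite{JS}. Real analytic functions $f_1,\ldots,f_r$ on an open subset of $\R^n$ form a \emph{pfaffian chain} of \emph{order} $r$ and \emph{degree} $\alpha$ if each $\partial f_i/\partial x_j$ is a polynomial of degree at most $\alpha$ in $x,f_1,\ldots,f_i$. A \emph{simple domain} is a product of open intervals in some affine coordinates. A subset of $\R^n$ is \emph{piecewise semipfaffian} of \emph{format} $(r,\alpha,\beta,n,L,M)$ if it is a union of $L$ pieces, each cut out of a simple domain by at most $M$ polynomial equations of degree at most $\beta$ in $x$ and a chain of order $r$ and degree $\alpha$ on that domain. Its coordinate projections are \emph{piecewise subpfaffian} of the same format. The order is especially important, because the degrees enter Khovanskii's bounds with exponent $n+r$.

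Let $\Omega\subseteq\C$ be a lattice, with Weierstrass functions $\wp$ and $\zeta$. Choose a basis $\omega_1,\omega_2$ for which $\tau=\omega_2/\omega_1$ has $\Im\tau>0$, $|\Re\tau|\le\frac12$ and $|\tau|\ge1$, and put
\[
\FF=\{r_1\omega_1+r_2\omega_2: 0\le r_1,r_2<1\}\setminus\{0\}.
\]
Throughout, $\C$ is regarded as $\R^2$. Macintyre \cite{Mac} showed that local inverses of $\wp$ have pfaffian real and imaginary parts. Building on this, Jones and Schmidt \cite[Theorem 1]{JS} proved that the graph of $\wp|_{\FF}$ is piecewise semipfaffian of format $(7,9,1,4,144503,2)$. Our first result is the following.

\begin{thm}\label{defp}
For every lattice $\Omega$, the graph of $\wp|_{\FF}$ is piecewise semipfaffian of format $(3,22,1,4,25,3)$, and also of format $(6,9,1,4,25,1)$.
\end{thm}

The second format is at least as good as that of \cite{JS} in every entry. The first has the least possible order.

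\begin{thm}\label{order}
For no lattice $\Omega$ is the graph of $\wp|_{\FF}$ piecewise semipfaffian of order at most $2$, whatever the other entries of the format. The same holds with $\FF$ replaced by any nonempty open subset of $\C\setminus\Omega$.
\end{thm}

Freitag, Jimenez and Nagloo \cite{FJN} have shown that $\wp$ is not a complex pfaffian function. Their result concerns chains containing $\wp$ itself, whereas Theorem \ref{order} concerns arbitrary equations for its graph. Uniform pfaffian descriptions of abelian integrals are also known in higher genus (see \cite{DZ}), with complexity bounded in terms of the genus.

From their theorem Jones and Schmidt deduced that $P(z,\wp(z))$ has at most $7.5373\times10^{14}T^{11}$ zeros on $\FF$ if $P\neq0$ has total degree at most $T\ge20$. They pointed out that the exponent $2$ is available with a constant depending on the lattice \cite[Exercise 22.21]{Masser}. Armitage \cite{Arm} later obtained $8T^2+O(T)$ for rectangular lattices. Theorem \ref{defp} lowers the uniform exponent to $7$. By a separate argument we reach the optimal exponent for all lattices at once.

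\begin{thm}\label{zeros}
For $T\ge1$ let $Z_\Omega(T)$ be the largest number of zeros on $\FF$, counted with multiplicity, of a function $P(z,\wp(z))$, where $P$ is a nonzero complex polynomial of degree at most $T$ in each variable. Then
\[
T^2+2T\le Z_\Omega(T)\le 50(T+1)^2.
\]
Moreover, with an absolute implied constant,
\[
Z_\Omega(T)=T^2+O\big(T^{3/2}\sqrt{\Im\tau+\log T}\big).
\]
\end{thm}

Thus $Z_\Omega(T)\sim T^2$ for each lattice. We do not know whether this asymptotic formula is uniform in $\Omega$, and we do not claim that $22$, $25$ or $50$ is best possible.

The construction also applies to $\zeta$, for which the format in \cite[Theorem 2]{JS} is $(9,9,1,6,144503,4)$.

\begin{thm}\label{defz}
For every lattice $\Omega$, the graph of $\zeta|_{\FF}$ is piecewise subpfaffian of format $(5,22,1,6,25,5)$.
\end{thm}

For Theorem \ref{defp} we follow the plan of \cite{JS}: cover the plane of values of $\wp$ by simple domains, and on each use those branches of the inverse that meet $\FF$. In \cite{JS} the number of such branches is bounded by estimating elliptic integrals. We instead locate the images of the sides of $\FF$. They are shortest paths in a flat metric, and the classical device of reflecting part of a path confines them to two sectors. The order drops because a single algebraic function can replace the five used in \cite{JS}.

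For Theorem \ref{order} we show that the first equation of a chain of order $2$ would have to encode a real part of the elliptic integral. We then use a Galois automorphism which changes the sign of $\overline{\wp'}$ but not that of $\wp'$. For Theorem \ref{zeros} we combine interpolation at period translates with Jensen's formula, as is customary in transcendence theory. This suffices unless $\Im\tau$ is large compared with $T$, and then we approximate by an exponential polynomial.

In section 2 we state two propositions, and in section 3 we derive Theorems \ref{defp}, \ref{order} and \ref{defz} from them. The propositions are proved in sections 4 and 5. Sections 6 and 7 contain the proof of Theorem \ref{zeros}.

\section{The propositions}

Put $\omega_3=\omega_1+\omega_2$, $e_j=\wp(\omega_j/2)$ and $g(\xi)=4(\xi-e_1)(\xi-e_2)(\xi-e_3)$, so that $\wp'^2=g(\wp)$. The Betti coordinates $r_1,r_2\in\R$ of $z$ are given by $z=r_1\omega_1+r_2\omega_2$. For $j=1,2$ let
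\[
\gamma_j=\{\wp(t\omega_j):0<t<\tfrac12\}.
\]
Then $\wp$ maps the lines $r_2\in\Z$ onto $\gamma_1\cup\{e_1,\infty\}$ and the lines $r_1\in\Z$ onto $\gamma_2\cup\{e_2,\infty\}$.

\begin{prop}\label{cover}
The set $\C\setminus\{e_1,e_2,e_3\}$ is a union of simple domains $V_1,\ldots,V_8$ with the following properties.
\begin{enumerate}
\item[(i)] For $j=1,2$ the arc $\gamma_j$ lies in $V_j$ and meets no other $V_i$.
\item[(ii)] On each $V_i$ a continuous branch of $\arg g$ takes its values in an open interval of length $2\pi$.
\end{enumerate}
\end{prop}

For the second proposition we use coordinates $(z,\xi)$ on $\C^2=\R^4$. Let $K=\C(z,\xi,\bar z,\bar\xi)$ be the field of complex valued rational functions on $\R^4$, and $\Ka$ its algebraic closure. Choose $y,\bar y\in\Ka$ with $y^2=g(\xi)$ and $\bar y^2=\overline{g(\xi)}$. They generate an extension of $K$ of degree $4$. Consider the closed forms
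\[
\theta=dz-d\xi/y,\qquad\bar\theta=d\bar z-d\bar\xi/\bar y.
\]
Let $\Gamma$ be the graph of $\wp$ over a small disc.

\begin{lem}\label{dense}
An algebraic function which is analytic near a point of $\Gamma$ and vanishes on $\Gamma$ there is zero. If $v\in\Ka$ and $dv\wedge\theta\wedge\bar\theta=0$, then $v\in\C$.
\end{lem}
\begin{proof}
A polynomial relation between $z,\wp(z),\bar z,\overline{\wp(z)}$ persists when $z$ and $\bar z$ are treated as independent variables. As $\wp$ is transcendental, every open part of $\Gamma$ is therefore Zariski dense. If an algebraic function vanishes on $\Gamma$, so does the constant term of its minimal polynomial with denominators cleared. This gives the first claim.

By density, $K(y,\bar y,v)$ can be realized by germs at a point of $\Gamma$, with $v$ analytic and with $y=\wp'(z)$, $\bar y=\overline{\wp'(z)}$ on $\Gamma$. Then $\theta$ and $\bar\theta$ restrict to zero on $\Gamma$. So $v$ is constant on $\Gamma$, and the first claim applies.
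\end{proof}

\begin{prop}\label{forms}
Let $\Pi(t)=\sum_{j=0}^N\eta_jt^j$, where the $\eta_j$ are $1$-forms with coefficients in $K$. Suppose that $df=\Pi(f)$ for some complex valued analytic function $f$ on a ball in $\R^4$, transcendental over $K$. Then there are no $a,b\in\Ka$ and $c\in\C$ with $ac\ne0$ and
\begin{equation}\label{main}
db-\Pi(b)=a(\theta+c\bar\theta).
\end{equation}
\end{prop}

We note a consequence of the hypothesis on $f$. Write $\Pi'=\partial\Pi/\partial t$. Since $d(df)=0$ and $f$ is transcendental, we have $\sum t^jd\eta_j=\Pi'\wedge\Pi$. With $\eta_n=0$ for $n>N$, this reads
\begin{equation}\label{int}
d\eta_n=\sum_{i>j,\ i+j=n+1}(i-j)\,\eta_i\wedge\eta_j\qquad(n\ge0).
\end{equation}
The same reasoning applies to equations with coefficients in $\Ka$.

\section{Reduction to the propositions}

We first construct the chains.

\begin{lem}\label{chain}
Let $\iota$ be a branch of $\wp^{-1}$ on some $V_i$. Then $\Re\iota$ and $\Im\iota$ belong to a chain on $V_i$ of order $3$ and degree $22$, and to one of order $5$ and degree $9$.
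\end{lem}
\begin{proof}
By Proposition \ref{cover}(ii) there is $\kappa\in\C^*$ such that $\kappa\wp'(\iota(\xi))=a+ib$ with $a>0$ and $b$ real on $V_i$. Write $\kappa^2g=A+iB$. Then $A=a^2-b^2$ and $B=2ab$ are real cubic polynomials. Put $\rho=a^2+b^2$ and $N=\rho^2=A^2+B^2$, and let
\[
f=\frac1{\rho a}.
\]
The identities
\[
\frac b\rho=\frac{Bf}2,\qquad b^2=\frac{NB^2f^2}4,\qquad\rho=A+2b^2,
\]
\[
\frac a\rho=(A+b^2)f,\qquad\frac1\rho=\frac{(N+A\rho)f^2}2
\]
express their left hand sides, in turn, as polynomials in $\Re\xi,\Im\xi,f$ of degrees at most $4,14,14,15,19$. Since $2\rho\,da=a\,dA+b\,dB$, we have
\[
-2\,df=2f^2d(\rho a)=f^2\cdot\frac a\rho\,dN+f\cdot\frac1\rho\,dA+f^2\rho\cdot\frac b\rho\,dB.
\]
All three terms have coefficients of degree at most $22$. Also
\[
d\iota=\kappa\left(\frac a\rho-i\frac b\rho\right)d\xi.
\]
So $f,\Re\iota,\Im\iota$ is a chain of degree $22$.

For the second chain put $h_1=1/\rho$, $h_2=b/a$, $h_3=a/\rho$ and $\psi=d\arg(a+ib)=\frac12h_1^2(A\,dB-B\,dA)$. Then
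\[
dh_1=-\tfrac12h_1^3dN,\quad dh_2=(1+h_2^2)\psi,\quad dh_3=-h_3(\tfrac14h_1^2dN+h_2\psi),
\]
and $d\iota=\kappa h_3(1-ih_2)d\xi$. So $h_1,h_2,h_3,\Re\iota,\Im\iota$ is a chain of degree $9$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{defp} and \ref{defz}]
If $\iota$ is one branch of $\wp^{-1}$ on $V_i$, then all the branches are the $\pm\iota+\omega$ with $\omega\in\Omega$. For $i\ge3$ the image of a branch misses the lines $r_1\in\Z$ and $r_2\in\Z$. Hence exactly two branches meet the interior $\FF^\circ$.

On $V_1$ let $\iota$ be the branch taking $\gamma_1$ to the segment $(0,\omega_1/2)$. Then $r_1(\iota)$ is never an integer, and $r_2(\iota)$ is an integer only on $\gamma_1$, where it is zero. So $0<r_1(\iota)<1$ and $|r_2(\iota)|<1$. The branches meeting $\FF^\circ$ are therefore
\[
\iota,\qquad\omega_1-\iota,\qquad\omega_2+\iota,\qquad\omega_3-\iota.
\]
The first two also account for the side $r_2=0$ of $\FF$, apart from its midpoint. The domain $V_2$ is treated in the same way.

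For each of these $6\cdot2+2\cdot4=20$ branches $\iota$ we take the piece
\[
\{(z,\xi)\in\FF^\circ\times V_i:z=\iota(\xi)\}.
\]
For the side $r_2=0$ we take two pieces of the form
\[
\{(z,\xi)\in\C\times V_1:z=\iota(\xi),\ r_2(z)=0\},
\]
and we take two more for the side $r_1=0$. Only the three points $(\omega_j/2,e_j)$ remain. They form the zero set of a real polynomial of degree $6$, which is by itself a chain of degree $5$. This makes $25$ pieces, and the first chain in Lemma \ref{chain} gives the first format. For the second format use the second chain, and append to it the sum of the squares of the equations of the piece.

For $\zeta$ we add a coordinate $v\in\C$ and, on the first $24$ pieces, the equation $v=\zeta(\iota(\xi))$. Since $d\zeta(\iota)=-\xi\,d\iota$, the real and imaginary parts of $\zeta(\iota)$ can be appended to the first chain without raising its degree. The last piece again consists of three points. Projecting to $(z,v)$ proves Theorem \ref{defz}.
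\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Suppose that there is such a definition. By Baire's theorem one piece contains an open part of the graph. After shrinking its domain to a suitable open set $U$, and padding the chain if necessary, we have
\[
\Gamma=\{x\in U:q_j(x,f_1(x),f_2(x))=0\text{ for all }j\},
\]
with $\Gamma$ as in section 2, real polynomials $q_j$, and a chain satisfying $df_i=\sum_jp_{ij}(x,f_1,\ldots,f_i)dx_j$.

Let $\tilde\Gamma\subseteq\R^6$ be the graph of $(f_1,f_2)$ over $\Gamma$, and let $W$ be its Zariski closure. Then $W$ is irreducible, and by Lemma \ref{dense} it dominates $\R^4$. Near a general point of $\tilde\Gamma$ it is smooth, and the two forms $dt_i-\sum_jp_{ij}(x,t)dx_j$ have constant rank $k\le2$ on it. Consider a curve in $W$ which starts on $\tilde\Gamma$ and is annihilated by both forms. Along it $t_i=f_i(x)$, by uniqueness for ordinary differential equations. The $q_j$ vanish on $W$, so the curve stays in $\tilde\Gamma$. Every vector in the common kernel at a point of $\tilde\Gamma$ is tangent to such a curve. Hence $\dim W-k\le2$, which forces $\dim W=4$ and $k=2$.

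So near a general point of $\tilde\Gamma$ the coordinate $t_1$ on $W$ is a real algebraic function $b(x)$. Put $\Pi(t)=\sum_jp_{1j}(x,t)dx_j$. The form $\chi=db-\Pi(b)$ is nonzero since $k=2$, and it restricts to zero on $\Gamma$ since $b=f_1$ there. If $f_1$ were algebraic, Lemma \ref{dense} would give $f_1=b$ and $\chi=0$. So $f_1$ is transcendental.

The form $\chi$ annihilates $\partial_z+y\partial_\xi$ and its conjugate along $\Gamma$, and hence identically, by Lemma \ref{dense}. Being real and nonzero, it equals $a(\theta+c\bar\theta)$ with nonzero $a,c\in\Ka$. From \eqref{int} we get $d\chi=\Pi'(b)\wedge\chi$. Thus $\chi\wedge d\chi=0$, that is, $dc\wedge\theta\wedge\bar\theta=0$. By Lemma \ref{dense} we have $c\in\C$, contradicting Proposition \ref{forms}.
\end{proof}

\section{Proof of Proposition \ref{cover}}

We begin by locating the two arcs.

\begin{lem}\label{fold}
We have $|e_1-e_3|,|e_2-e_3|\le|e_1-e_2|$. For $\{j,k\}=\{1,2\}$, the arc $\gamma_j$ lies in the sector
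\[
\{e_j+s(e_j-e_k)+t(e_j-e_3):s,t\ge0\}.
\]
\end{lem}
\begin{proof}
Measure lengths by $|d\xi|/|g(\xi)|^{1/2}$. A piecewise analytic path from $e_j$ to $\infty$ lifts under $\wp$ to a path of the same Euclidean length from $\omega_j/2$ to a point of $\Omega$. By the conditions on $\tau$, for $j=1,2$ the only shortest vectors of $\omega_j+2\Omega$ are $\pm\omega_j$, and no vector of $\omega_3+2\Omega$ is shorter than these. So $\gamma_j$ is the unique shortest path from $e_j$ to $\infty$, and no path from $e_3$ to $\infty$ is shorter than $\gamma_j$.

To \emph{fold} a path into a closed half-plane $H$ is to reflect its part outside $H$ in $\partial H$. Suppose that $|e_k-e_3|>|e_k-e_j|$, and take $H=\{\xi:|\xi-e_3|\le|\xi-e_j|\}$. Then $e_k\notin H$. Reflecting a point outside $H$ preserves $|\xi-e_j||\xi-e_3|$ and strictly increases $|\xi-e_k|$. So folding $\gamma_j$ gives a strictly shorter path from $e_3$ to $\infty$. This contradiction proves the first claim.

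Now let $H$ be any closed half-plane with $e_j$ on its boundary and with $e_k,e_3$ not in its interior. Reflecting a point outside $H$ does not decrease $|g|$, so folding does not lengthen $\gamma_j$. By uniqueness, $\gamma_j\subseteq H$. The intersection of these half-planes is the stated sector.
\end{proof}

Similarities of the $\xi$-plane, including those reversing orientation, preserve simple domains and the variation of $\arg g$. So we may take $e_2=0$, $e_1=1$ and $e_3=\lambda$ with $\Im\lambda\ge0$. Lemma \ref{fold} gives $|\lambda|,|1-\lambda|\le1$, whence $0<\Re\lambda<1$. Thus $\beta_1=-\arg(1-\lambda)$ and $\beta_2=\arg\lambda$ lie in $[0,\pi/2)$.

Write $\Sigma(e;s,t)$ for the open sector $s<\arg(\xi-e)<t$. For small $\epsilon>0$ put
\begin{align*}
V_1&=\Sigma(1;-\tfrac\pi2-\epsilon,2\epsilon),&V_2&=\Sigma(0;\pi-2\epsilon,\tfrac{3\pi}2+\epsilon),\\
V_3&=\Sigma(1;\epsilon,\tfrac\pi2+\epsilon),&V_4&=\Sigma(0;\tfrac\pi2-\epsilon,\pi-\epsilon),\\
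V_5&=\{0<\Re\xi<\Re\lambda\},&V_6&=\{\Re\lambda<\Re\xi<1\},\\
V_7&=\Sigma(\lambda;\tfrac\pi2-\epsilon,\tfrac\pi2+\epsilon),&V_8&=\Sigma(\lambda;-\tfrac\pi2-\epsilon,-\tfrac\pi2+\epsilon).
\end{align*}
These are simple domains with union $\C\setminus\{0,1,\lambda\}$. The construction is symmetric under $\xi\mapsto1-\bar\xi$, $\lambda\mapsto1-\bar\lambda$.

On $\Sigma(e;s,t)$ the argument of $\xi-e'$ lies in any interval of length less than $\pi$ that contains $(s,t)$ and $\arg(e-e')$. It follows that $-\frac\pi2-\epsilon\le\arg\xi\le\pi-\epsilon$ on every $V_i$ except $V_2$. By Lemma \ref{fold} we have $\pi\le\arg\xi\le\pi+\beta_2$ on $\gamma_2$. This proves (i) for $\gamma_2$, and by symmetry for $\gamma_1$.

The same observation bounds the variation of $\arg g$ by $\frac{3\pi}2+9\epsilon$ on $V_1$, by $\frac{3\pi}2+\beta_1+2\epsilon$ on $V_3$, and by $\pi+\beta_1+\beta_2+4\epsilon$ on $V_7$ and $V_8$. All these bounds are less than $2\pi$ for small $\epsilon$. On $V_5$ both $1-\xi$ and
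\[
\frac{\lambda}{\xi(\lambda-\xi)}=\frac1\xi+\frac1{\lambda-\xi}
\]
have positive real part, so (ii) holds there too. Symmetry takes care of $V_2,V_4$ and $V_6$. \qed

\section{Proof of Proposition \ref{forms}}

A $1$-form of a function field over $\C$ is of the \emph{first kind} if it is regular on a smooth projective model. This property is preserved by field extensions, by isomorphisms over $\C$ and by restriction to subvarieties. Call a form \emph{elementary} if it equals $du+\sum c_idv_i/v_i$ with $c_i\in\C$. We use the classical fact that \emph{an elementary form of the first kind is zero}. Indeed, we may take the $c_i$ linearly independent over $\mathbb Q$. The absence of residues then makes the $v_i$ constant, and the absence of poles makes $u$ constant.

Suppose that \eqref{main} holds, and write
\[
\mu=\theta+c\bar\theta=ds-\nu,\qquad s=z+c\bar z,\qquad\nu=d\xi/y+c\,d\bar\xi/\bar y.
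\]
The form $\nu$ is of the first kind. Let $\sigma$ be an automorphism of $\Ka$ over $K$ fixing $y$ and sending $\bar y$ to $-\bar y$. We have two facts.
\begin{enumerate}
\item[(a)] If $\kappa\in\Ka$ and $\kappa\mu$ is closed, then $\kappa\in\C$. This follows from Lemma \ref{dense}.
\item[(b)] If $\kappa\in\C$, then $\mu^\sigma-\kappa\mu$ is not elementary in any extension. Otherwise the nonzero form $\nu^\sigma-\kappa\nu$ would be elementary.
\end{enumerate}
We take $N$ minimal and distinguish cases.

\subsection*{The case $N\le2$}
By \eqref{main}, the substitution $u=a/(t-b)$ turns $dt=\Pi(t)$ into
\[
du=u^2\mu+u\psi_1+\psi_0,\qquad\psi_1=da/a-\Pi'(b),\quad\psi_0=-a\eta_2.
\]
We apply \eqref{int} to this equation. First $\mu\wedge\psi_1=d\mu=0$, so after translating $u$ by an element of $\Ka$ we may assume that $\psi_1=0$. Then $\mu\wedge\psi_0=0$ and $d\psi_0=0$, so $\psi_0=m\mu$ with $m\in\C$, by (a). Hence
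\[
\Xi=\frac{du}{u^2+m}-\mu
\]
is a closed nonzero multiple of $dt-\Pi(t)$. Extend $\sigma$ by $\sigma t=t$. It fixes $dt-\Pi(t)$, so $\Xi^\sigma=\kappa\Xi$ with $\kappa\in\Ka(t)$, and $d\kappa\wedge(dt-\Pi(t))=0$. Substituting $t=f$ in $\kappa$ therefore gives a constant function. As $f$ is transcendental, $\kappa\in\C$. Now $\Xi^\sigma=\kappa\Xi$ contradicts (b).

\subsection*{A normal form for $N\ge3$}
The following reduction is the one used by Cerveau, Lins Neto, Loray, Pereira and Touzet \cite{CLLPT} for finite Godbillon--Vey sequences.

Taking $n=N+j-1$ in \eqref{int}, descending induction on $j$ shows that $\eta_N\wedge\eta_j=0$ for all $j\ge2$. In particular $\eta_{N-1}$ is a multiple of $\eta_N$. After translating $t,f$ and $b$ by an element of $K$, we may assume that $\eta_{N-1}=0$. Then \eqref{int} with $n=N-1$ gives $\eta_N\wedge\eta_0=0$. So every $\eta_j$ with $j\ne1$ is a multiple of $\eta_N$, and \eqref{int} becomes
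\begin{equation}\label{int2}
d\eta_j=(j-1)\eta_j\wedge\eta_1.
\end{equation}

If $\Pi=\eta_1t+\eta_Nt^N$, then $b\ne0$ by \eqref{main}. Replacing $t,f,b$ by their powers with exponent $1-N$ then brings us back to the first case, with a linear equation.

Otherwise $\eta_k\ne0$ for some $k\ne1,N$. Choose $h\in\Ka$ with $\eta_k=h^{N-k}\eta_N$, and put $u=t/h$. The equation becomes $du=\sum\psi_ju^j$, with $\psi_1=\eta_1-dh/h$ and $\psi_j=h^{j-1}\eta_j$ for $j\ne1$. The $\psi_j$ also satisfy \eqref{int2}, and $\psi_k=\psi_N$. Comparing $j=k$ with $j=N$ gives $\psi_N\wedge\psi_1=0$. So all the $\psi_j$ are closed, and $\psi_j=v_j\psi_N$ with $v_j\in\Ka$. With $B=b/h$ and $Q(u)=\sum v_ju^j$, equation \eqref{main} reads
\begin{equation}\label{main2}
dB-Q(B)\psi_N=a_1\mu,\qquad a_1=a/h\ne0.
\end{equation}

\subsection*{The case in which all $v_j$ are constant}
Here $Q(B)\ne0$, as otherwise $B$ would be constant and the left side of \eqref{main2} would vanish. By (a),
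\[
dB/Q(B)-\psi_N=\kappa\mu
\]
with $\kappa\in\C^*$. Since $h^{N-k}\in K$, we have $\psi_N^\sigma=\kappa'\psi_N$ for a root of unity $\kappa'$. So $\mu^\sigma-\kappa'\mu$ is elementary, contradicting (b).

\subsection*{The case in which some $v=v_j$ is not constant}
Since $\psi_N$ and $v\psi_N$ are closed, $\psi_N$ is a multiple of $dv$. By \eqref{main2}, $\mu$ vanishes on the general fibres of $(B,v)$. There the exact form $ds$ equals $\nu$, so both vanish. Hence $ds$ and $\nu$ lie in the span of $dB$ and $dv$. Being independent, they generate this span.

In particular $\eta_N=p\,ds+q\nu$ with $p,q\in\Ka$. Its coefficients $q/y$ and $cq/\bar y$ lie in $K$, and $y/\bar y$ does not, so $q=0$. Each $\psi_j$ is thus a closed multiple of $ds$. So it belongs to $F\,ds$, where $F$ is the algebraic closure of $\C(s)$ in $\Ka$.

Let $\phi$ be any automorphism of $\Ka$ over $F(B)$. It fixes the left side of \eqref{main2}, so $\mu^\phi=\kappa\mu$ with $\kappa=a_1/a_1^\phi$. By (a), $\kappa$ is constant. Then $(1-\kappa)ds=\nu^\phi-\kappa\nu$ is exact and of the first kind, so $\kappa=1$. As $\phi$ was arbitrary, $a_1\in F(B)$. On a general hypersurface $s=\mathrm{const}$, equation \eqref{main2} now says that $\nu=-dB/a_1$ is a rational differential in $B$. So $\nu$ is elementary there, and vanishes there. This is impossible, because $\nu$ and $ds$ are independent. \qed

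\section{Bounding the number of zeros for small $\Im\tau$}

We turn to Theorem \ref{zeros}. Put $S=T+1$. The polynomials in question, together with $0$, form a space of dimension $S^2$, which gives the lower bound. For the upper bounds we rescale so that $\omega_1=1$, and write $Y=\Im\tau\ge\sqrt3/2$ and $z=x+iy$.

The function $\vartheta(z)=\sum_ke^{\pi i\tau k^2+2\pi ikz}$ is even, with simple zeros exactly on $c+\Omega$, where now $c=(1+\tau)/2$. Define
\[
Q(s,z)=\vartheta(z)^{2T}P(s+c,\wp(z+c)),\qquad w(z)=e^{-2\pi Ty^2/Y}.
\]
Then $Q$ is a polynomial of degree at most $T$ in $s$, and is entire with period $1$ in $z$. Moreover $|Q(s,z)|w(z)$ is invariant under $z\mapsto\pm z+\omega$ for $\omega\in\Omega$. We have to bound the number $n$ of zeros of $\Phi(z)=Q(z,z)$ in
\[
D=\{r_1+r_2\tau:|r_1|,|r_2|\le\tfrac12\}\subseteq\{|x|\le\tfrac34,\ |y|\le\tfrac Y2\}.
\]
Put
\[
\delta=\sqrt{9/16+Y^2/4}\le Y,\qquad R_0=\delta+\sqrt{SY/2\pi}.
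\]
Fix $R>R_0$, and scale $P$ so that
\begin{equation}\label{norm}
\max\{|Q(s,z)|w(z):|s|\le R,\ z\in\C\}=1.
\end{equation}

\begin{lem}\label{point}
There is $z_1$ with $|z_1|\le R_0$ and $|\Phi(z_1)|w(z_1)\ge(11R)^{-T}$.
\end{lem}
\begin{proof}
Let the maximum in \eqref{norm} be attained at $(s_0,z_0)$. Suppose that $|z_0-p|<\frac14$ for some $p\in\frac12\Omega$. The function $|Q(s_0,z)|w(z)e^{\pi T|z-p|^2/Y}$ is the modulus of an entire function, so the maximum principle lets us move $z_0$ to the circle $|z-p|=\frac14$. In every case we obtain $z_0$ at distance at least $\frac14$ from $\frac12\Omega$ with
\[
|Q(s_0,z_0)|w(z_0)\ge e^{-\pi T/16Y}.
\]
The points $\pm z_0+\omega$ are then at least $\frac12$ apart. Tiling by translates of $D$ shows that at least $2\pi(R_0-\delta)^2/Y=S$ of them lie in $|z|\le R_0$. At each such point $z$ we have $|Q(z,z_0)|w(z_0)=|\Phi(z)|w(z)$. Lagrange interpolation of $Q(\cdot,z_0)$ at $S$ of these points shows that one of them satisfies
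\[
e^{-\pi T/16Y}\le S(4R)^T|\Phi(z_1)|w(z_1).
\]
Finally $S\le2^T$ and $8e^{\pi/16Y}<11$.
\end{proof}

Let $\Theta\ne0$ be an entire function with $|\Theta|w\le1$ on $|z|\le R$. On this disc
\[
u_\Theta(z)=-\log(|\Theta(z)|w(z))+\frac{\pi T}Y(R^2-|z|^2)
\]
is nonnegative, and it differs from $-\log|\Theta|$ by a harmonic function. The Poisson--Jensen formula gives
\begin{equation}\label{PJ}
u_\Theta(z)=h(z)+\sum_aG(z,a).
\end{equation}
Here $h\ge0$ is harmonic, $a$ runs over the zeros of $\Theta$ in $|z|<R$ with multiplicity, and
\[
G(z,a)=\log\left|\frac{R^2-\bar az}{R(z-a)}\right|=\frac12\log\left(1+\frac{(R^2-|z|^2)(R^2-|a|^2)}{R^2|z-a|^2}\right).
\]
For $|a|\le\delta$ we have
\[
2G(z_1,a)\ge1-e^{-2G(z_1,a)}=\frac{(R^2-|z_1|^2)(R^2-|a|^2)}{|R^2-\bar az_1|^2}\ge\frac{R^2-|z_1|^2}{R^2}\cdot\frac{R-\delta}{R+\delta}.
\]
So \eqref{PJ} with $\Theta=\Phi$ and $z=z_1$ yields
\begin{equation}\label{jensen}
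n\le\frac{R+\delta}{R-\delta}\left(\frac{2\pi TR^2}Y+\frac{2R^2T\log(11R)}{R^2-R_0^2}\right).
\end{equation}

Suppose that $Y\le2S$. The quantity $\delta^2/(SY)$ is convex in $Y$, and checking $Y=\sqrt3/2$ and $Y=2S$ gives $\delta\le0.76\sqrt{SY}$. Hence $R_0\le1.16\sqrt{SY}$. We take $R=1.5\sqrt{SY}$. Using $\log S\le S/e$ we get
\[
n\le3.06\,T\big(14.2S+5\log(24S)\big)\le3.06\cdot16.1\,T(S+1)\le50S^2.
\]

Suppose next that $T\ge2$ and $Y\le T$. Then $\delta/R_0$ is $O(\sqrt{Y/T})$ and is bounded away from $1$, and $2\pi R_0^2/Y=T+O(\sqrt{TY})$. With $R=(1+\sqrt{(\log T)/T})R_0$, inequality \eqref{jensen} gives
\[
n\le T^2+O\big(T^{3/2}\sqrt{Y+\log T}\big).
\]
For $T=1$ or $Y>T$ this estimate follows from $n\le50S^2$. So it only remains to prove that $n\le50S^2$ when $Y>2S$.

\section{Bounding the number of zeros for large $\Im\tau$}

We need the following case of P\'olya's estimate for exponential polynomials \cite[Part III, Problem 206.2]{PS}.

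\begin{lem}\label{polya}
Let $A_{-m},\ldots,A_m$ be polynomials of degree less than $S$, not all zero. Then $\sum A_k(z)e^{2\pi ikz}$ has at most $(2m+1)S+2mb$ zeros, counted with multiplicity, in any closed vertical strip of width $b$.
\end{lem}

Now let $Y>2S\ge4$. Put $\rho=0.85Y$ and $R=2\rho$. Then $R_0\le0.82Y<\rho$, and we keep the normalization \eqref{norm}.

Expand $Q(s,z)=\sum_kA_k(s)e^{2\pi ikz}$. Computing $A_k$ on the line $y=-kY/2T$ gives $|A_k(s)|\le e^{-\pi Yk^2/2T}$ for $|s|\le R$. Hence
\[
|A_k(z)e^{2\pi ikz}|w(z)\le\exp\left(-\frac{\pi Y}{2T}\Big(k+\frac{2Ty}Y\Big)^2\right)\qquad(|z|\le R).
\]
Let $\Psi(z)=\sum_{|k|\le22T}A_k(z)e^{2\pi ikz}$. As $Y>2T$, we have $|\Psi|w\le2$ on $|z|\le R$. For $|z|\le\rho$ we have $|2Ty/Y|\le1.7T$, and since $\frac\pi2(20.3)^2>647$,
\begin{equation}\label{tail}
|\Phi(z)-\Psi(z)|w(z)\le e^{-647TY}\qquad(|z|\le\rho).
\end{equation}
In particular $|\Psi(z_1)|w(z_1)\ge\frac12(11R)^{-T}$. By Lemma \ref{polya}, the number of zeros of $\Psi$ in a vertical strip of width $b$ is at most
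\begin{equation}\label{strip}
45TS+44Tb.
\end{equation}
To apply Rouch\'e's theorem we need a lower bound for $\Psi$. Below, $a$ runs over the zeros of $\Psi$ in $|z|<R$.

\begin{lem}\label{minmod}
For $|z|\le\rho$ we have
\[
-\log(|\Psi(z)|w(z))\le128TY+\sum_a\log^+\frac\rho{|z-a|}.
\]
\end{lem}
\begin{proof}
We use \eqref{PJ} with $\Theta=\Psi/2$. Since $Y\ge4$,
\[
u_\Theta(z_1)\le\log4+T\log(11R)+\pi TR^2/Y\le10.6TY.
\]
Harnack's inequality gives $h(z)\le9h(z_1)$. Put $d=\max\{\rho,|z-a|\}$ and $t=(R^2-|a|^2)/d^2$. Then $|z_1-a|\le3d$, so
\[
G(z_1,a)\ge\tfrac12\log(1+t/12)\ge\tfrac1{24}\log(1+t).
\]
Therefore
\[
G(z,a)\le\tfrac12\log(1+t)+\log^+\frac\rho{|z-a|}\le12G(z_1,a)+\log^+\frac\rho{|z-a|}.
\]
Summing, $u_\Theta(z)\le12u_\Theta(z_1)+\sum_a\log^+(\rho/|z-a|)$, which implies the claim.
\end{proof}

We now choose a rectangle around $D$ on whose boundary the sum in Lemma \ref{minmod} is at most $500TY$.

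By \eqref{strip} there are at most $173TY$ zeros $a$. The mean of $\log^+(\rho/|y-\Im a|)$ over $0.5Y<y<0.8Y$ is at most $1+\log(1.7/0.3)<2.74$. As $173\cdot2.74<500$, some height in this range serves for the top side. The bottom side is chosen in the same way.

For the vertical sides put $\ell=S/100$, and let $n(x,t)$ count the $a$ with $|x-\Re a|\le t$. Then
\[
\sum_a\log^+\frac\rho{|x-\Re a|}=\int_0^\rho n(x,t)\frac{dt}t.
\]
We average over $\frac34<x<\frac34+\ell$. For $t\le\ell$ only the zeros in a strip of width $3\ell$ contribute. By \eqref{strip} the mean of $n(x,t)$ is then at most $47TS\cdot2t/\ell$. For $t\ge\ell$ we use $n(x,t)\le45TS+88Tt$. Since $Y>2S$, the mean of the integral is at most
\[
94TS+45TS\log(85Y/S)+75TY\le240TY.
\]
This provides the right side, and the left side is similar.

The rectangle contains $D$ in its interior. It lies in $|x|\le0.2Y$, $|y|\le0.8Y$, and hence in $|z|\le\rho$. On its boundary Lemma \ref{minmod} gives $|\Psi|w\ge e^{-628TY}$. By \eqref{tail} and Rouch\'e's theorem, $\Phi$ and $\Psi$ have equally many zeros inside it. So \eqref{strip} gives
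\[
n\le45TS+44T\left(\frac32+\frac S{50}\right)\le46S^2+20S-66\le50S^2.
\]
This completes the proof of Theorem \ref{zeros}. \qed

\end{document}
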